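\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eql}{\overset{\mathcal L}{=}}
\newcommand{\tol}{\overset{\mathcal L}{\longrightarrow}}
\allowdisplaybreaks

\title{Cut-off criteria and limit profiles in separation\\ for Brownian motions on rotationally symmetric\\ compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
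\maketitle

\begin{abstract}
We consider Brownian motions on high dimensional rotationally symmetric compact manifolds with a log-concave weight function, a class containing all those with non-negative Ricci curvature. We give explicit necessary and sufficient conditions for cut-off in separation, from a pole and from the worst starting point. The weight need not be symmetric and may vary with the dimension. From a pole we also find the exact order of the window and, for a fixed symmetric weight, we determine when a limit profile exists and list all the possible profiles. For the weights with exponent $\alpha$ studied by Arnaudon, Coulibaly-Pasquier and Miclo, this gives the profile for every $\alpha>-1$, proves their conjecture on the limit law for $\alpha>0$, and reveals a second phase transition at $\alpha=-2/3$. The proofs rest on writing the covering time of the dual process as a quadratic functional of an Ornstein--Uhlenbeck process.
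\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper is about the convergence in separation of Brownian motion on a rotationally symmetric compact manifold of large dimension. We ask when the convergence is abrupt, how long the transition lasts, and what its shape is.

Abrupt convergence, or cut-off, goes back to Diaconis and Shahshahani \cite{DS} and Aldous and Diaconis \cite{AD}. For birth and death chains started at an endpoint, Diaconis and Saloff-Coste \cite{DSC} characterized separation cut-off, and the Gaussian shape of the transition, in terms of the spectrum; see also Chen and Saloff-Coste \cite{CSC}. Fill and Lyzinski \cite{FL} extended the spectral criterion for cut-off to one-dimensional diffusions. In total variation, Salez \cite{Salez} proved that the product condition implies cut-off for non-negatively curved diffusions. For small noise diffusions, again in total variation, there is cut-off in a non-degenerate potential well \cite{BJ} and gradual convergence in a degenerate one \cite{BCJ}.

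Arnaudon, Coulibaly-Pasquier and Miclo proved separation cut-off on spheres in \cite{ACMs}. In \cite{ACM} they considered a fixed symmetric concave weight $f$ on $[0,L]$ with $f''(L/2+h)\sim -C|h|^{\alpha}$, and the Brownian motion started at a pole. Their main theorem gives a cut-off at a time of order $1/n$ for $\alpha<0$, a cut-off at a time of order $\ln(n)/n$ for $\alpha=0$, and no cut-off for $\alpha>0$. For $\alpha=0$ their windows are large compared with $\sqrt{\ln n}/n$. For $\alpha>0$ they conjectured that the sharp strong stationary time, divided by its mean, has a limit law depending on $\alpha$. Since then, B\'en\'efice and Coulibaly-Pasquier \cite{BC} obtained the window $1/n$ on spheres and projective spaces, and Coulibaly-Pasquier \cite{C} showed that the profile is of Gumbel type on these spaces and on flat tori. The spectrum is explicit in all these examples.

Here we treat all log-concave weights. Theorem \ref{thA} decides, in terms of three elementary geometric quantities, whether there is a cut-off and what the window is. Theorem \ref{thB} replaces the power law assumption of \cite{ACM} by a necessary and sufficient condition and classifies the profiles. Theorem \ref{thC} gives the profile in every case of the main theorem of \cite{ACM} and proves the conjecture.

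Our starting point combines two known facts. The volume of the dual process is a time-changed Bessel process of dimension 3 (Coulibaly-Pasquier and Miclo \cite{CM}, extending Pitman's theorem), and the local times of this process form a squared planar Brownian bridge (Williams \cite{W}). The link between such Ray--Knight theorems and sums of exponential variables is due to Kent \cite{Kent}. The resulting integrals of a squared bridge also occur in the theory of quantile processes, where both normal limits and recentred quadratic forms arise; see del Barrio, Gin\'e and Utzet \cite{BGU}. Our work consists in estimating these integrals uniformly over log-concave weights and in identifying all their limits.

\subsection{Geometric framework}

A \textbf{weight} is a $C^1$ function $f$ on an interval $[0,L]$, positive on $(0,L)$, such that $f(0)=f(L)=0$ and $f'(0)=-f'(L)=1$. For $n\ge2$, collapse each end of $[0,L]\times\mathbb S^{n-1}$ to a point and equip the result with the metric $dr^2+f^2(r)\,d\theta^2$. This gives a compact manifold $M^n_f$ with two poles $\widetilde 0$ and $\widetilde L$. Its normalized volume is denoted $\cU_n$. The metric is continuous, so the Laplacian $\Delta$, defined by its Dirichlet form, generates a Feller semigroup with a continuous kernel.

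We call $f$ \textbf{symmetric} if $f(L-\cdot)=f$. Our standing assumption is that $\ln f$ is concave. The Ricci curvature in the radial direction is $-(n-1)f''/f$, so the assumption holds whenever $M^n_f$ has non-negative Ricci curvature. Put $f_*=\max f$ and $U=\ln(f_*/f)$. With $|\cdot|$ the Lebesgue measure, define for $\eps>0$
\[
\ell(\eps)=|\{U\le\eps\}|,\qquad T_q(\eps)=\int_{\{U>\eps\}}\Big|\frac{f(r)}{f'(r)}\Big|^q\,dr\quad(q=1,3).
\]
We fix a maximum point $r_*$ of $f$ and write $\{U\le\eps\}=[r_*-\ell_-(\eps),r_*+\ell_+(\eps)]$.

\begin{deff}\label{def}
With $N=n-1$, set
\[
\delta_n=\ell(1/N),\qquad a_n=\frac{T_1(1/N)}{N},\qquad b_n=\Big(\frac{2\,T_3(1/N)}{N^3}\Big)^{1/2}.
\]
\end{deff}

Thus $\delta_n$ is the width of the band formed by the spheres around $\widetilde 0$ whose area is at least $1/e$ times the largest one. If $H=Nf'/f$ is the mean curvature of these spheres, then $a_n$ and $b_n^2/2$ are the integrals of $|H|^{-1}$ and $|H|^{-3}$ over the radii outside the band.

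\subsection{Cut-off phenomenon}

Let $X_n$ be the diffusion with generator $\Delta$ on $M_f^n$ started at $\widetilde0$, and let $p_t$ be the heat kernel with respect to $\cU_n$. The separation from the pole and the worst-case separation are
\[
\fs_n(t)=1-\min_y p_t(\widetilde0,y),\qquad \bar\fs_n(t)=1-\min_{x,y}p_t(x,y),
\]
both set to $1$ for $t\le0$. For $\eps\in(0,1)$, let $t^{\rm sep}_n(\eps)$ be the time at which $\fs_n$ equals $\eps$.

The family $(X_n)$ has a \textbf{cut-off} at times $t_n>0$ if $\fs_n(\kappa t_n)$ tends to $1$ for $\kappa<1$ and to $0$ for $\kappa>1$. A \textbf{worst-case cut-off} is defined in the same way with $\bar\fs_n$. The family has a \textbf{limit profile} if, for some $t_n\in\RR$ and $v_n>0$, the functions $t\mapsto\fs_n(t_n+tv_n)$ converge weakly to the tail function of a non-degenerate probability law. This notion does not presuppose a cut-off.

\subsection{Intertwining relations}

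By \cite{CM,ACMc}, $X_n$ is intertwined with a process of balls centred at $\widetilde0$. Their radius starts from the entrance boundary $0$ and has generator
\begin{equation}\label{dual}
\partial_r^2+\Big(\frac{2f^{N}(r)}{\int_0^rf^{N}}-N\frac{f'(r)}{f(r)}\Big)\partial_r .
\end{equation}
The time $\tau_n$ at which the radius reaches $L$ is a sharp strong stationary time in the sense of Diaconis and Fill \cite{DF}, so that (see \cite{ACM})
\begin{equation}\label{sharp}
\fs_n(t)=\PP[\tau_n>t].
\end{equation}
A limit profile is therefore the same thing as a non-degenerate limit law for $(\tau_n-t_n)/v_n$. Since our weights are only $C^1$, a proof of \eqref{sharp} is included in Proposition \ref{rep}.

\subsection{Outline of the paper and main results}

Section 2 gives the representation of $\tau_n$, estimates its mean and variance with universal constants, and recalls an inverse spectral result. Section 3 derives the criteria and the profiles, which are gathered in the three theorems below. The letter $c$ denotes positive universal constants, and $c(\eps)$ constants depending only on $\eps$.

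\begin{theo}\label{thA}
For each $n\geq 2$ let $f_n$ be a log-concave weight, on an interval that may depend on $n$. Let $X_n$, $\delta_n$, $a_n$, $b_n$ be associated with $M^n_{f_n}$.
\begin{enumerate}
\item There is a cut-off if and only if $\delta_n^2=o(a_n)$. It then occurs at times $a_n$.
\item For $\eps\in(0,1/2)$, both $t^{\rm sep}_n(\eps)$ and $t^{\rm sep}_n(1-\eps)$ are within $c(\eps)(b_n+\delta_n^2)$ of $a_n$, and their difference is at least $(b_n+\delta_n^2)/c(\eps)$.
\item There is a Gaussian limit profile if and only if $\delta_n^2=o(b_n)$. For every $n$,
\[
\sup_{t\in\RR}\big|\fs_n(a_n+tb_n)-\PP[\cN(0,1)>t]\big|\le c\,\delta_n^2/b_n .
\]
\item Let $\bar a_n=\max\big(a_n,(\max f_n)^2\ln(n)/n\big)$. There is a worst-case cut-off if and only if $\delta_n^2=o(\bar a_n)$. It then occurs at times $\bar a_n$.
\end{enumerate}
\end{theo}

To describe the other profiles, let $(E_k)_{k\ge1}$ be independent exponential variables of mean $1$. Given a convex $W:\RR\to[0,\infty]$ with $0<\int e^{-W}<\infty$, let $\rho_W$ be the probability density proportional to $e^{-W}$, let $F_W$ be its distribution function, and put $J_W=F_W(1-F_W)/\rho_W$. When the spectrum is discrete, $\lambda_1(W)\le\lambda_2(W)\le\cdots$ are the non-zero eigenvalues of $-\partial^2+W'\partial$ in $L^2(\rho_W)$, with Neumann conditions at finite ends of the support. For $p\in(1,\infty]$ and $\theta\in[0,1]$, define $W_{p,\theta}$ by
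\[
\{W_{p,\theta}\le y\}=[-(1-\theta)y^{1/p},\ \theta y^{1/p}],\qquad y>0 .
\]
So $W_{p,1/2}(z)=|2z|^p$ for finite $p$, and $p=\infty$ corresponds to a uniform law.

\begin{theo}\label{thB}
Let $f$ be a log-concave weight that does not depend on $n$.
\begin{enumerate}
\item There is a cut-off if and only if $f$ has a unique maximum point and $T_1$ is slowly varying at $0$.
\item There is a Gaussian limit profile if and only if $f$ has a unique maximum point and $T_3$ is slowly varying at $0$.
\item Assume that $\ell$ is regularly varying at $0$ with index $1/p$, where $p\in(4/3,\infty]$, and that $\ell_+/\ell\to\theta$ at $0$. Then, with $W=W_{p,\theta}$,
\[
\frac{\tau_n-a_n}{\delta_n^2}\tol \int_{\{W<\infty\}}\Big(J_W-\frac{\un_{\{W>1\}}}{|W'|}\Big)dz+\sum_{k\ge1}\frac{E_k-1}{\lambda_k(W)} .
\]
If $p>2$, then also $\tau_n/\delta_n^2\tol\sum_kE_k/\lambda_k(W)$. In both statements the means converge.
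\item If $f$ is symmetric and $r_*=L/2$, a limit profile exists only in cases 2 and 3.
\end{enumerate}
\end{theo}

The hypotheses of the next statement are satisfied under those of the main theorem of \cite{ACM}.

\begin{theo}\label{thC}
Let $f$ be a symmetric concave weight, of class $C^2$ away from $L/2$, with $f''(L/2+h)\sim-C|h|^\alpha$ as $h\to0$, where $C>0$ and $\alpha>-1$. Put $p=2+\alpha$, $W(z)=|z|^p$ and
\[
C_1=2\int_0^{L/2}\frac f{f'}\quad(\text{for }\alpha<0),\qquad C_2=\frac{f(L/2)}C,\qquad v_n=\Big(\frac{p(p-1)C_2}{n}\Big)^{2/p}.
\]
\begin{itemize}
\item If $\alpha<-2/3$, then $n^{3/2}(\tau_n-C_1/n)\tol\cN\big(0,\,4\int_0^{L/2}(f/f')^3\big)$.
\item If $\alpha=-2/3$, then $n^{3/2}(\ln n)^{-1/2}(\tau_n-C_1/n)\tol\cN(0,\,C_2^3/9)$.
\item If $-2/3<\alpha<0$, then
\[
\frac{\tau_n-C_1/n}{v_n}\tol\int_\RR\Big(J_W-\frac1{|W'|}\Big)dz+\sum_{k\ge1}\frac{E_k-1}{\lambda_k(W)} .
\]
\item If $\alpha=0$, then $a_n\sim C_2\ln(n)/n$ and $\fs_n(a_n+C_2t/n)\to1-\exp(-2e^{-t})$ for all $t\in\RR$. When $f$ is $C^3$,
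\[
na_n=C_2\ln\frac{nL^2}{8C_2}+2\int_0^{L/2}\Big(\frac{f(s)}{f'(s)}-\frac{C_2}{L/2-s}\Big)ds+o(1).
\]
\item If $\alpha>0$, then $\tau_n/v_n\tol S_\alpha:=\sum_kE_k/\lambda_k(W)$ and $\tau_n/\EE[\tau_n]\tol S_\alpha/\EE[S_\alpha]$. These last laws are distinct for distinct values of $\alpha$.
\end{itemize}
There is a worst-case cut-off at times $f(L/2)^2\ln(n)/n$ if $\alpha<0$, and at times $\max(f(L/2)^2,C_2)\ln(n)/n$ if $\alpha=0$. There is none if $\alpha>0$.
\end{theo}

In particular, the window is of order $n^{-3/2}$ throughout $(-1,-2/3)$, and its exponent depends on $\alpha$ only beyond $-2/3$. For $\alpha<0$, mixing from a pole is faster than worst-case mixing by a factor of order $\ln n$.

\section{Preliminary results}

Let $\rho$ be a probability density that is positive and continuous on an open interval and vanishes elsewhere, and let $F$ be its distribution function. Put $J=F(1-F)/\rho$ on this interval and, for $x\in\RR$,
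\[
u(x)=\frac{e^x}{1+e^x},\qquad r(x)=F^{-1}(u(x)),\qquad j(x)=r'(x)=J(r(x)).
\]
We also write $I=\rho\circ F^{-1}$, so that $j=u(1-u)/I(u)$. A change of variable gives
\begin{equation}\label{jJ}
\int_\RR j^{q+1}\,dx=\int J^q\,dr .
\end{equation}
Let $G_1,G_2$ be independent centred Gaussian processes on $\RR$ with covariance $e^{-|x-y|/2}$, and let $\xi=(G_1^2+G_2^2)/2$. The process $\xi$ has mean $1$ and covariance $e^{-|x-y|}$. Hence, for $\varphi\in L^1\cap L^2$,
\begin{equation}\label{iso}
\Var\Big(\int\xi\varphi\Big)=\iint e^{-|x-y|}\varphi(x)\varphi(y)\,dx\,dy\le2\|\varphi\|_2^2 ,
\end{equation}
and $\int(\xi-1)\varphi$ is defined by continuity for all $\varphi\in L^2$. Let $K$ be the operator on $L^2(\RR)$ with kernel $j(x)e^{-|x-y|/2}j(y)$.

\begin{lem}\label{KL}
If $j\in L^4$, the form $\int g'^2\rho$ on $L^2(\rho)$, with its maximal domain, has discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$ on the functions of mean zero. The eigenvalues of $K$ are the $1/\lambda_k$, and
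\[
\int(\xi-1)j^2\eql\sum_k\frac{E_k-1}{\lambda_k}.
\]
If moreover $j\in L^2$, then $\int\xi j^2\eql\sum_kE_k/\lambda_k$.
\end{lem}

\begin{proof}
By the inequality in \eqref{iso}, $K$ is Hilbert--Schmidt. To a function $g$ associate $h=\sqrt{u(1-u)}\;g'\circ r$. Since $\rho(r)j=u(1-u)$, we have $\int g'^2\rho=\|h\|_2^2$. For $u=u(x)$ and $v=u(y)$,
\begin{equation}\label{bridge}
u\wedge v-uv=\sqrt{u(1-u)v(1-v)}\;e^{-|x-y|/2}.
\end{equation}
Hoeffding's covariance identity therefore gives
\[
\Var_\rho(g)=\iint\big(F(r\wedge s)-F(r)F(s)\big)g'(r)g'(s)\,dr\,ds=\langle Kh,h\rangle ,
\]
first for compactly supported $h$ and then for all $h\in L^2$. The spectral assertions follow from the min-max principle.

If $j\in L^2$, then $jG_1$ and $jG_2$ are independent Gaussian vectors of $L^2(\RR)$ with covariance $K$. Expanding them in an eigenbasis of $K$ gives the last assertion. In general, apply this to $j\un_{[-A,A]}$, subtract the means and let $A\to\infty$. The truncated operators converge in Hilbert--Schmidt norm, so their ordered eigenvalues converge in $\ell^2$.
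\end{proof}

For the manifold $M^n_f$ we take $\rho=f^N/\int_0^Lf^N$. The $\lambda_k$ are then the non-zero eigenvalues of $-\Delta$ on radial functions. We add an index $n$ to these objects only when needed.

\begin{pro}\label{rep}
For any weight $f$ and any $n\ge2$, the function $p_t(\widetilde0,\cdot)$ is non-increasing in the distance to $\widetilde0$, identity \eqref{sharp} holds, and
\[
\tau_n\eql\int_\RR\xi(x)j^2(x)\,dx\eql\sum_{k\ge1}\frac{E_k}{\lambda_k}.
\]
\end{pro}

\begin{proof}
The function $J$ tends to $0$ at $0$ and $L$, so it is bounded and $j\in L^2\cap L^4$ by \eqref{jJ}. Let $\beta$ be a Bessel process of dimension $3$ started at $0$ and stopped at its hitting time $H_1$ of $1$. By Williams' theorem \cite{W}, its occupation density on $[0,1]$ up to time $H_1$ is distributed as $(|B_u|^2)_{u\in[0,1]}$, where $B$ is a standard planar Brownian bridge. Put $A_s=\frac12\int_0^sI^{-2}(\beta_{s'})\,ds'$. By \eqref{bridge},
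\[
A_{H_1}\eql\int_0^1\frac{|B_u|^2}{2I^2(u)}\,du\eql\int_\RR\xi j^2\,dx<\infty .
\]
The process $Z=\beta\circ A^{-1}$, absorbed at $1$ at time $A_{H_1}$, has generator $\mathcal G=I^2(z)(\partial_z^2+\frac2z\partial_z)$. In the variable $r=F^{-1}(z)$ this is \eqref{dual}. So we may take $\tau_n=A_{H_1}$, and Lemma \ref{KL} gives the identities in law.

Let $g$ be a radial eigenfunction of $-\Delta$ with eigenvalue $\lambda>0$, viewed as a continuous function of $z=F(r)\in[0,1]$. The weak eigenvalue equation reads $I^2g'(z)=-\lambda\int_0^zg$. Hence $\Lambda g(z)=z^{-1}\int_0^zg$ satisfies
\[
\mathcal G\Lambda g=I^2g'/z=-\lambda\Lambda g\ \text{ on }(0,1),\qquad \Lambda g(0+)=g(0),\qquad\Lambda g(1)=0 .
\]
So $e^{\lambda t}\Lambda g(Z_t)$ is a martingale, and $\EE[\Lambda g(Z_t)]=e^{-\lambda t}g(0)=\EE[g(X_n(t))]$. The two expectations also agree for constant $g$. The radial eigenfunctions span a dense subspace of $C[0,1]$, because the heat semigroup is Feller and maps $L^2$ boundedly into the continuous functions. The expectations thus agree for all continuous $g$. This means that $X_n(t)$, whose law is rotation invariant, has density $z\mapsto\EE[\un_{\{Z_t\ge z\}}/Z_t]$. This function is non-increasing and tends to $\PP[Z_t=1]=\PP[\tau_n\le t]$ as $z\to1$.
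\end{proof}

From now on $f$ is log-concave. The function $V=NU$ is convex, and $\rho=e^{-V}/\zeta$ with $\zeta=\int e^{-V}$. Put $w(y)=\ell(y/N)$, $w_\pm(y)=\ell_\pm(y/N)$ and $\delta=\delta_n=w(1)$. The functions $w_\pm$ are non-negative, increasing and concave, so that
\begin{equation}\label{wprime}
\frac1{|V'(r_*\pm w_\pm(y))|}=w_\pm'(y)\le\frac{w_\pm(y)}y,\qquad y>0 .
\end{equation}
By Fubini's theorem, monotonicity and Jensen's inequality,
\begin{equation}\label{zeta}
\zeta=\int_0^\infty w(y)e^{-y}\,dy\in[\delta/e,\delta].
\end{equation}

\begin{lem}\label{shape}
The function $j$ has the following properties.
\begin{enumerate}
\item[(a)] $j\le\delta$ on $\RR$, and $j\ge\delta/14$ on $[-1,1]$.
\item[(b)] $|j'|\le j$, and $j(y)\le2j(x)$ when $x$ lies between $0$ and $y$. The total variation of $j^2$ is at most $14\delta^2$.
\item[(c)] $j(x)\le4w(1+|x|)/(1+|x|)$ for all $x\in\RR$.
\end{enumerate}
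\end{lem}

\begin{proof}
Set $V=\infty$ outside $(0,L)$. By convexity,
\[
M(r):=\frac{1-F(r)}{\rho(r)}=\int_0^\infty e^{V(r)-V(r+s)}\,ds
\]
is non-increasing. Likewise $F/\rho$ is non-decreasing. Both are at most $\zeta$ at $r_*$. Using the first for $r\ge r_*$ and the second for $r\le r_*$, we get
\begin{equation}\label{tails}
J\le\zeta,\qquad \min(F,1-F)\le e^{-V}.
\end{equation}
Also $j\ge\zeta u(1-u)$, as $\rho\le1/\zeta$. With \eqref{zeta} and $(1+e)^2<14$, this proves (a).

The function $j/u=M\circ r$ is non-increasing and $j/(1-u)$ is non-decreasing, whence $-u\le j'/j\le1-u$. On $\RR_+$, $j$ is the product of $u$, which increases from $1/2$ to $1$, and of a non-increasing function bounded by $2j(0)\le2\delta$. This gives $j(y)\le2j(x)$ for $0\le x\le y$, and bounds the variation of $j^2$ on $\RR_+$ by $3\delta^2+4\delta^2$. The same argument on $\RR_-$ completes (b).

For $|x|\le1$, (c) follows from (a). By \eqref{tails}, $V(r(x))\le\ln(1+e^{|x|})\le1+|x|$, so $r(0)$ and $r(x)$ both belong to $\{V\le1+|x|\}$. By (b), $|x|j(x)\le2|r(x)-r(0)|\le2w(1+|x|)$, which gives (c) for $|x|\ge1$.
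\end{proof}

\begin{lem}\label{tail}
We have $J\le1/|V'|$ on $\{V>0\}$. For $q\in\{1,3\}$ and $A>0$,
\[
0\le\int_{\{V>A\}}\big(|V'|^{-q}-J^q\big)\,dr\le2q\Big(\frac{w(A)}A\Big)^{q+1}.
\]
\end{lem}

\begin{proof}
Consider the part of $\{V>0\}$ to the right of $r_*$. There $M'=V'M-1\le0$, so $J=FM\le M\le1/V'$. Let $r_A=r_*+w_+(A)$ and $\eta=1/V'(r_A)$. On $(r_A,L)$ we have $1/V'\le\eta$ and
\[
\frac1{V'}-J=-\frac{M'}{V'}+\rho M^2\le-\eta M'+\eta^2\rho .
\]
The integral of the right-hand side is at most $\eta M(r_A)+\eta^2\le2\eta^2$. Since $V'^{-q}-J^q\le q\eta^{q-1}(1/V'-J)$, the interval $(r_A,L)$ contributes at most $2q\eta^{q+1}$. By \eqref{wprime}, $\eta\le w_+(A)/A$. The left part is treated in the same way, and $w_+^{q+1}+w_-^{q+1}\le w^{q+1}$.
\end{proof}

\begin{pro}\label{mom}
Let $\sigma_n^2=\Var(\tau_n)$. For every log-concave weight and every $n\ge2$,
\[
|\EE[\tau_n]-a_n|\le2\delta_n^2,\qquad|\sigma_n^2-b_n^2|\le26\,\delta_n^4,\qquad\frac{\delta_n^2}{400}\le\frac1{\lambda_1}\le4\delta_n^2 .
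\]
Consequently $c^{-1}(b_n+\delta_n^2)\le\sigma_n\le c(b_n+\delta_n^2)$ and $\sigma_n^2\le4\delta_n^2(a_n+2\delta_n^2)$.
\end{pro}

\begin{proof}
By definition, $a_n=\int_{\{V>1\}}|V'|^{-1}$ and $b_n^2/2=\int_{\{V>1\}}|V'|^{-3}$. Moreover $\int_{\{V\le1\}}J^q\le\delta^{q+1}$. So \eqref{jJ} and Lemma \ref{tail} with $A=1$ give
\begin{equation}\label{norms}
\Big|\int j^2-a_n\Big|\le2\delta^2,\qquad\Big|2\int j^4-b_n^2\Big|\le12\delta^4 .
\end{equation}
The first inequality is the estimate of the mean. By \eqref{iso} and Lemma \ref{shape},
\[
0\le2\int j^4-\sigma_n^2=\frac12\iint e^{-|h|}\big(j^2(x+h)-j^2(x)\big)^2dx\,dh\le\frac12\int e^{-|h|}\,14\delta^4|h|\,dh=14\delta^4,
\]
which yields the estimate of the variance. Convolution by $e^{-|x|/2}$ has norm $4$ on $L^2$, so $1/\lambda_1=\|K\|\le4\delta^2$. Testing $K$ on $\un_{[0,1]}$ gives $\|K\|\ge e^{-1/2}(\delta/14)^2\geq\delta^2/400$. The last assertions follow from these bounds and from $\lambda_1^{-2}\le\sigma_n^2=\sum_k\lambda_k^{-2}\le\EE[\tau_n]/\lambda_1$.
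\end{proof}

For the classification of profiles we need to know that an even density is determined by its spectrum. This is a form of the classical two-spectra theorem, and we deduce it from Krein's theory of strings \cite{KW}. To a non-zero Radon measure $m$ on $[0,l)$, with $l<\infty$ and the string tied at $l$, this theory attaches the characteristic function $h(z)=\lim_{s\uparrow l}\psi_z(s)/\phi_z(s)$. Here $\phi_z$ and $\psi_z$ solve $y''=zym$ with initial data $(1,0)$ and $(0,1)$. The function $h$ is a Stieltjes function, $h(0)=l$, and Krein's theorem states that $h$ determines $m$. When the spectrum is discrete, $h$ is meromorphic. Its poles and its zeros are then the negatives of the eigenvalues with, respectively, the Neumann and the Dirichlet condition at $0$.

\begin{lem}\label{krein}
Two even densities that satisfy the assumption of Lemma \ref{KL} and have the same sequence $(\lambda_k)$ are equal.
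\end{lem}

\begin{proof}
By \eqref{bridge}, $K$ is unitarily equivalent to the operator with kernel $u\wedge v-uv$ on $L^2((0,1),I^{-2}du)$. Put $l=1/2$ and $m(ds)=I^{-2}(l+s)\,ds$ on $[0,l)$. On functions that are even, respectively odd, about $1/2$, this operator acts on $L^2(m)$ with kernel $l-s\vee s'$, respectively $(s\wedge s')(l-s\vee s')/l$. These are the Neumann and Dirichlet Green kernels of the string $m$. Hence the $-\lambda_k$ are the poles and zeros of $h$ taken together. The poles and zeros of a meromorphic Stieltjes function are simple and interlace, the one closest to $0$ being a pole, and the function is a constant multiple of the corresponding product \cite[Chapter VII, Theorem 1]{Levin}. Thus
\[
h(z)=\frac12\prod_{k\ge1}\frac{1+z/\lambda_{2k}}{1+z/\lambda_{2k-1}} .
\]
The spectrum therefore determines $m$, then $I$, and finally $F^{-1}(u)=\int_{1/2}^udv/I(v)$.
\end{proof}

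\section{Application to cut-off and limit profiles}

We begin with weights that may depend on the dimension. Write $Y_n=(\tau_n-\EE[\tau_n])/\sigma_n$. By Proposition \ref{rep}, its cumulant of order $m\ge2$ is
\begin{equation}\label{cum}
(m-1)!\sum_k(\sigma_n\lambda_{n,k})^{-m}\le(m-1)!\,.
\end{equation}

\begin{pro}\label{types}
We have $\sup_t|\PP[Y_n>t]-\PP[\cN(0,1)>t]|\le c\,\delta_n^2/\sigma_n$. If there is a limit profile, then $Y_n$ converges in law, with all its cumulants, to the standardized version of the limit law.
\end{pro}

\begin{proof}
The Berry--Esseen theorem, applied to the partial sums of $\sum_k(E_k-1)/\lambda_{n,k}$, gives in the limit the bound $c\sum_k(\sigma_n\lambda_{n,k})^{-3}\le c/(\sigma_n\lambda_{n,1})$. Now use Proposition \ref{mom}.

By \eqref{cum}, each moment of $Y_n$ is bounded in $n$. So $(Y_n)$ is tight, and all moments converge along any subsequence that converges in law. In particular every limit point has mean $0$ and variance $1$. By the convergence of types theorem, it is also an increasing affine image of the limit law, and this determines it.
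\end{proof}

\begin{proof}[Proof of items 1--3 of Theorem \ref{thA}]
By Chebyshev's inequality, $t^{\rm sep}_n(\eps)$ and $t^{\rm sep}_n(1-\eps)$ are within $\sigma_n/\sqrt\eps$ of $\EE[\tau_n]$. The law of $\tau_n$ is log-concave, as a limit of convolutions of exponential laws. A log-concave density on $\RR$ with variance $1$ is bounded by $1$ \cite[Lemma 5.5]{LV}. Hence $t^{\rm sep}_n(\eps)-t^{\rm sep}_n(1-\eps)\ge(1-2\eps)\sigma_n$. With Proposition \ref{mom}, this proves item 2.

If $\delta_n^2=o(a_n)$, Proposition \ref{mom} shows that $\tau_n/a_n\to1$ in $L^2$, which gives the cut-off. Conversely, suppose there is a cut-off at times $t_n$. Then $t^{\rm sep}_n(1/4)\sim t^{\rm sep}_n(3/4)\sim t_n$. Item 2 gives first $b_n+\delta_n^2=o(t_n)$ and then $a_n\sim t_n$. This proves item 1.

For the inequality in item 3 we may assume $\delta_n^2/b_n\le1/10$. Then $|\sigma_n/b_n-1|$ and $|\EE[\tau_n]-a_n|/b_n$ are at most $c\delta_n^2/b_n$, and $\sigma_n\geq b_n/2$. The inequality follows from Proposition \ref{types}, since $(1+|t|)e^{-t^2/2}$ is bounded. It shows that $\delta_n^2=o(b_n)$ is sufficient for a Gaussian profile. Conversely, if the profile is Gaussian, the third cumulant of $Y_n$ tends to $0$. By \eqref{cum}, $\sigma_n\lambda_{n,1}\to\infty$, and Proposition \ref{mom} gives $\delta_n^2=o(b_n)$.
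\end{proof}

From a starting point other than a pole, the angular coordinate also has to mix. Let $\fs_n^\circ$ be the separation for the Brownian motion on the unit sphere $\mathbb S^{n-1}$. By Proposition \ref{rep} with $f=\sin$, it is attained at the antipode of the starting point, and it is the tail function of
\[
\tau_n^\circ=\sum_k\frac{E_k}{k(k+n-2)} .
\]
This variable has mean equivalent to $\ln(n)/n$ and variance $O(n^{-2})$. Its density is at most $N$, because its first term is $E_1/N$.

\begin{pro}\label{worst}
For every log-concave weight, $n\ge4$ and $t>0$,
\[
\max\Big(\fs_n(t),\ \fs_n^\circ(t/f_*^2)-c\,\frac{\ln n}{\sqrt n}\Big)\le\bar\fs_n(t)\le\fs_n(t)+\fs_n^\circ(t/f_*^2).
\]
\end{pro}

\begin{proof}
Let $(R_t)$ be the radial part of the Brownian motion, $P_t$ its transition kernel on $[0,L]$, and $\mu=\rho\,dr$. We first show that
\begin{equation}\label{minor}
P_t(a,\cdot)\ge(1-\fs_n(t))\,\mu\qquad\text{for all }a\in[0,L].
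\end{equation}
By Proposition \ref{rep}, the separation is the same from both poles, so \eqref{minor} holds for $a\in\{0,L\}$. Let $D$ be a compact interval in $(0,L)$, and let $D_-$, $D_+$ be the parts of $[0,L]$ to its left and right. Put $x_a=P_t(a,D_-)$ and $y_a=P_t(a,D)$.

We use the theorem of Karlin and McGregor \cite{KM}: for a continuous strong Markov process on an interval, $\det(P_t(a_i,D_k))\ge0$ whenever the points $a_i$ and the disjoint sets $D_k$ are in increasing order. Determinants of order two show that $x_a$ is non-increasing in $a$. Also $x_0>\mu(D_-)>x_L$, because the densities from the poles are monotone and, as $\fs_n(t)>0$, not constant. The determinant for the points $0,a,L$ and the sets $D_-,D,D_+$ gives
\[
(x_0-x_L)\,y_a\ge(x_a-x_L)\,y_0+(x_0-x_a)\,y_L .
\]
Hence $y_a\ge\min(y_0,y_L)\ge(1-\fs_n(t))\mu(D)$, and \eqref{minor} follows.

Started away from the poles, the Brownian motion never hits them and is the skew product $(R_t,\Theta(\Gamma_t))$. Here $\Theta$ is a Brownian motion on $\mathbb S^{n-1}$ independent of $R$, and $\Gamma_t=\int_0^tf^{-2}(R_s)\,ds\ge t/f_*^2$. Given $R$, the law of the angle is at least $1-\fs_n^\circ(t/f_*^2)$ times the uniform law. With \eqref{minor}, we get $1-\bar\fs_n(t)\ge(1-\fs_n(t))(1-\fs_n^\circ(t/f_*^2))$, which implies the upper bound.

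Clearly $\bar\fs_n\ge\fs_n$. For the other lower bound, start from $\mu\otimes\delta_{\theta_0}$. The density of the angle at time $t$ is continuous and at least $1-\bar\fs_n(t)$. Its value at $-\theta_0$ is $1-\EE[\fs_n^\circ(\Gamma_t)]$. Therefore
\[
\bar\fs_n(t)\ge\EE[\fs_n^\circ(\Gamma_t)]\ge\fs_n^\circ(t/f_*^2)-N\,\EE[\Gamma_t-t/f_*^2].
\]
By stationarity of $R$, the identity in \eqref{zeta} and the concavity of $\ell$,
\[
\EE[\Gamma_t]=\frac t{f_*^2}\,\frac{\int_0^\infty\ell(y/(N-2))e^{-y}dy}{\int_0^\infty\ell(y/N)e^{-y}dy}\le\frac t{f_*^2}\,\frac N{N-2}.
\]
So $\bar\fs_n(t)\ge\fs_n^\circ(t/f_*^2)-6t/f_*^2$, which is enough when $t/f_*^2\le n^{-1/2}$. For larger $t$, Markov's inequality gives $\fs_n^\circ(t/f_*^2)\le c\ln(n)/\sqrt n$, and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of item 4 of Theorem \ref{thA}]
Suppose $\delta_n^2=o(\bar a_n)$. By Proposition \ref{mom}, $(\tau_n-a_n)/\bar a_n\to0$ in probability. The same holds for $f_*^2(\tau_n^\circ-\ln(n)/n)/\bar a_n$. Proposition \ref{worst} then gives the worst-case cut-off at $\bar a_n$.

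Otherwise $\bar a_n=O(\delta_n^2)$ along a subsequence. Along it, Proposition \ref{worst} and Markov's inequality give $\bar\fs_n(t)=O(\delta_n^2/t)$, uniformly in $t$. Cut-off times $t_n$ would satisfy $\bar\fs_n(t_n/2)\to1$, and so $t_n=O(\delta_n^2)$. But then $\bar\fs_n(2t_n)\ge\PP[E_1/\lambda_{n,1}>2t_n]=e^{-2\lambda_{n,1}t_n}$ stays away from $0$ by Proposition \ref{mom}, a contradiction.
\end{proof}

In the rest of the paper the weight $f$ is fixed. For regular variation, including the theorems of Karamata and Potter, we refer to \cite[Chapter 1]{BGT}. Put
\[
Q_q(\eps)=\frac{\eps^qT_q(\eps)}{\ell(\eps)^{q+1}},\qquad\text{so that}\qquad\frac{a_n}{\delta_n^2}=Q_1(1/N),\qquad\frac{b_n^2}{\delta_n^4}=2Q_3(1/N).
\]

\begin{pro}\label{slow}
For $q\in\{1,3\}$, $Q_q(1/N)\to\infty$ if and only if $f$ has a unique maximum point and $T_q$ is slowly varying at $0$.
\end{pro}

\begin{proof}
For $\eps\in[1/(N+1),1/N]$ we have $Q_q(\eps)\ge2^{-q}Q_q(1/N)$. So the first condition is equivalent to $Q_q(\eps)\to\infty$ as $\eps\to0$. Uniqueness of the maximum point means $\ell(0+)=0$. By a change of variable,
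\begin{equation}\label{Tq}
T_q(\eps)=\int_\eps^\infty\big(\ell_+'(y)^{q+1}+\ell_-'(y)^{q+1}\big)dy ,
\end{equation}
where the $\ell'_\pm$ are non-increasing and $\ell'(\eps)\le\ell(\eps)/\eps$. It follows that
\[
Q_q(\eps)\le\frac L{\ell(\eps)},\qquad 0\le T_q(\eps)-T_q(2\eps)\le\eps\Big(\frac{\ell(\eps)}\eps\Big)^{q+1}=\frac{T_q(\eps)}{Q_q(\eps)} .
\]
If $Q_q\to\infty$, then $\ell(0+)=0$ and $T_q(2\eps)\sim T_q(\eps)$. As $T_q$ is monotone, it is slowly varying.

Conversely, slow variation gives $\frac\eps2\ell_\pm'(\eps)^{q+1}\le T_q(\eps/2)-T_q(\eps)=o(T_q(\eps))$. If also $\ell(0+)=0$, integration and Karamata's theorem yield
\[
\ell(\eps)=o\Big(\int_0^\eps\big(T_q(y)/y\big)^{1/(q+1)}dy\Big)=o\Big(\big(\eps^qT_q(\eps)\big)^{1/(q+1)}\Big),
\]
that is, $Q_q\to\infty$.
\end{proof}

The non-Gaussian profiles are found by looking at the potential on the scale $\delta_n$. Put
\[
\omega_{n,\pm}(y)=\frac{\ell_\pm(y/N)}{\delta_n},\qquad\omega_n=\omega_{n,+}+\omega_{n,-},\qquad\hat\jmath_n=\frac{j_n}{\delta_n}.
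\]
By concavity and monotonicity, $y\wedge1\le\omega_n(y)\le y\vee1$. We write $j_W$ and $K_W$ for the objects of Section 2 attached to $\rho_W$.

\begin{lem}\label{local}
Suppose that, along a subsequence, $\omega_{n,\pm}\to\omega_\pm$ pointwise on $(0,\infty)$. Let $W$ be the convex function with $\{W\le y\}=[-\omega_-(y),\omega_+(y)]$ for $y>0$. Then, along this subsequence, $\hat\jmath_n\to j_W$ locally uniformly, and $J_n(r_*+\delta_nz)/\delta_n\to J_W(z)$ in the interior of $\{W<\infty\}$.
\end{lem}

\begin{proof}
Let $W_n(z)=NU(r_*+\delta_nz)$. Since $e^{-W_n}=\int_0^\infty\un_{\{W_n\le y\}}e^{-y}dy$, dominated convergence gives
\[
\|e^{-W_n}-e^{-W}\|_1\le\sum_\pm\int_0^\infty|\omega_{n,\pm}(y)-\omega_\pm(y)|e^{-y}dy\longrightarrow0 .
\]
So the distribution functions and the quantile functions of $\rho_{W_n}$ converge to those of $\rho_W$. Since $\hat\jmath_n=j_{W_n}$, this gives $\int_0^x\hat\jmath_n\to\int_0^xj_W$ for all $x$. By Lemma \ref{shape}, the $\hat\jmath_n$ are bounded by $1$ and $1$-Lipschitz, so they converge locally uniformly to $j_W$. The last claim follows from $J_{W_n}=\hat\jmath_n\circ u^{-1}\circ F_{W_n}$.
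\end{proof}

\begin{pro}\label{limit}
Under the assumptions of item 3 of Theorem \ref{thB}, the conclusions of that item hold.
\end{pro}

\begin{proof}
Lemma \ref{local} applies to the whole sequence, with $W=W_{p,\theta}$. Let $\eta>0$. Potter's bound and the boundedness of $\ell$ give $\omega_n(y)=O(y^{1/p+\eta})$, uniformly in $y\ge1$ and $n$. By Lemma \ref{shape}(c),
\[
\sup_n\hat\jmath_n(x)=O\big((1+|x|)^{1/p+\eta-1}\big).
\]
For small $\eta$, the right-hand side is in $L^4$ because $p>4/3$, and it is in $L^2$ if $p>2$. So $\hat\jmath_n^{\,2}\to j_W^2$ in $L^2$, and also in $L^1$ if $p>2$. By Proposition \ref{rep}, \eqref{iso} and Lemma \ref{KL},
\[
\frac{\tau_n-\EE[\tau_n]}{\delta_n^2}\eql\int(\xi-1)\hat\jmath_n^{\,2}\ \overset{L^2}{\longrightarrow}\ \int(\xi-1)j_W^2\eql\sum_k\frac{E_k-1}{\lambda_k(W)} .
\]
If $p>2$, we also have $\EE[\tau_n]/\delta_n^2\to\int j_W^2=\sum_k1/\lambda_k(W)$, which gives the second convergence.

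It remains to find the limit of $(\EE[\tau_n]-a_n)/\delta_n^2$. For $A>1$, this quantity equals
\[
\int_{\{W_n\le A\}}J_{W_n}\,dz-\sum_\pm\int_1^A\omega'_{n,\pm}(y)^2dy-e_n(A),
\]
where $0\le e_n(A)\le2(\omega_n(A)/A)^2$ by Lemma \ref{tail}. We have $J_{W_n}\le1$, and $\omega'_{n,\pm}\le1$ on $[1,A]$. Moreover $\omega'_{n,\pm}\to\omega'_\pm$, by concavity. By Lemma \ref{local} and bounded convergence, the first two terms together tend to
\[
m(A)=\int_{\{W\le A\}}\big(J_W-\un_{\{W>1\}}/|W'|\big)\,dz .
\]
So all limit points of $(\EE[\tau_n]-a_n)/\delta_n^2$ lie in $[m(A)-2A^{2/p-2},\,m(A)]$. Letting $A\to\infty$ shows that the sequence converges to $\lim_Am(A)$, which is finite by Proposition \ref{mom}. The integrand is non-positive on $\{W>1\}$, so the integral converges absolutely.
\end{proof}

\begin{pro}\label{converse}
Let $f$ be symmetric. If there is a non-Gaussian limit profile, then $\ell$ is regularly varying at $0$ with an index in $[0,3/4)$.
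\end{pro}

\begin{proof}
By Proposition \ref{types}, $Y_n$ converges with its cumulants to a non-Gaussian variable $Y$, and $\delta_n^2/\sigma_n$ cannot tend to $0$ along any subsequence. By Proposition \ref{mom} and \eqref{norms}, $\sigma_n/\delta_n^2$ then stays in a compact subset of $(0,\infty)$, while $b_n/\delta_n^2$ and $\|\hat\jmath_n\|_4$ are bounded.

Take $r_*=L/2$, so that $\omega_{n,\pm}=\omega_n/2$. The concave functions $\omega_n$ form a relatively compact family for locally uniform convergence on $(0,\infty)$. Consider a subsequence along which $\omega_n\to\omega$ and $\sigma_n/\delta_n^2\to s$, and let $W$ be the even potential given by Lemma \ref{local}. By Fatou's lemma, $j_W\in L^4$. By Lemma \ref{shape}(b), $|x|\,\hat\jmath_n(x)^4\le16\|\hat\jmath_n\|_4^4$, so $\hat\jmath_n\to j_W$ uniformly on $\RR$. Hence $K_n/\delta_n^2\to K_W$ in operator norm, and $\sigma_n\lambda_{n,k}\to s\lambda_k(W)$ for each $k$. Since $\sum_k(\sigma_n\lambda_{n,k})^{-2}=1$, we have $(\sigma_n\lambda_{n,k})^{-1}\le k^{-1/2}$. Dominated convergence in \eqref{cum} shows that the cumulant of $Y$ of any order $m\ge3$ is
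\[
(m-1)!\sum_k\big(s\lambda_k(W)\big)^{-m}.
\]
These power sums determine the sequence $(s\lambda_k(W))_k$: the limit of their $m$-th roots gives the first term, which can be removed, and so on. Thus any two potentials $W$ obtained in this way have proportional spectra. By Lemma \ref{krein} and $\min W=0$, they are dilations of each other. As $|\{W\le1\}|=\omega(1)=1$, they are equal.

Therefore the whole sequence $\omega_n$ converges to $\omega$. For $\eps\in[1/(N+1),1/N]$, concavity gives $N/(N+1)\le\ell(y\eps)/\ell(y/N)\le1$. So $\ell(y\eps)/\ell(\eps)\to\omega(y)>0$ as $\eps\to0$, for every $y>0$. Hence $\ell$ is regularly varying and $\omega(y)=y^\gamma$ with $\gamma\in[0,1]$. Finally, \eqref{Tq} gives $b_n^2/\delta_n^4=\frac14\int_1^\infty(\omega_n')^4$. By Fatou's lemma $\int_1^\infty(\omega')^4<\infty$, that is, $\gamma<3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
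Items 1 and 2 follow from Theorem \ref{thA} and Proposition \ref{slow}. Item 3 is Proposition \ref{limit}. Item 4 follows from item 2 and Proposition \ref{converse}, since $\ell_+/\ell=1/2$.
\end{proof}

\begin{rem}
Cut-off can occur when $f''(r_*)=0$, and on time scales other than $1/n$ and $\ln(n)/n$. Suppose that $|f'/f|(r_*+h)\sim|h|\,(\ln(1/|h|))^{-\beta}$ with $\beta>-1$. Then $T_1(\eps)\sim(\ln(1/\eps))^{1+\beta}/(2^\beta(1+\beta))$ is slowly varying, and there is a cut-off at times $(\ln n)^{1+\beta}/(2^\beta(1+\beta)n)$.
\end{rem}

\begin{rem}
Symmetry enters Theorem \ref{thB} only through Lemma \ref{krein}. We do not know whether non-symmetric weights can produce limit profiles other than those of items 2 and 3.
\end{rem}

We finish with the weights of \cite{ACM}.

\begin{proof}[Proof of Theorem \ref{thC}]
Integrating the assumption on $f''$ gives, as $h\to0$,
\begin{equation}\label{power}
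\Big|\frac f{f'}\Big|(L/2+h)\sim(p-1)C_2|h|^{1-p},\qquad U(L/2+h)\sim\frac{|h|^p}{p(p-1)C_2}.
\end{equation}
So $\ell_\pm(\eps)\sim(p(p-1)C_2\eps)^{1/p}$ and $\delta_n^2\sim4v_n$. For $p<2$ we have $n^{-2}=o(v_n)$, and \eqref{power} gives
\begin{equation}\label{shift}
\frac{C_1}n-a_n=\frac1N\int_{\{U\le1/N\}}\Big|\frac f{f'}\Big|+O(n^{-2})\sim\frac{2v_n}{p(2-p)}=v_n\int_{-1}^1\frac{dz}{|W'(z)|}.
\end{equation}

If $p<4/3$, then $|f/f'|^3$ is integrable and $b_n^2\sim4n^{-3}\int_0^{L/2}(f/f')^3$. If $p=4/3$, then $T_3(\eps)\sim2(C_2/3)^3\cdot\frac34\ln(1/\eps)$, so $b_n^2\sim C_2^3\ln(n)/(9n^3)$. In both cases $v_n=o(b_n)$. The first two statements follow from item 3 of Theorem \ref{thA} and \eqref{shift}.

If $p>4/3$, item 3 of Theorem \ref{thB} applies with the potential $|2z|^p$. After a dilation by $2$, it reads
\begin{equation}\label{unified}
\frac{\tau_n-a_n}{v_n}\tol m_p+\sum_k\frac{E_k-1}{\lambda_k(W)},\qquad m_p=\int_\RR\Big(J_W-\frac{\un_{\{|z|>1\}}}{|W'|}\Big)dz ,
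\end{equation}
with convergence of the means. Together with \eqref{shift}, this proves the third statement.

If $p=2$, then $v_n=2C_2/n$ and $\lambda_k(W)=2k$. The sum $\sum_{k\le m}E_k/k$ is distributed as $\max_{k\le m}E_k$. Hence $\sum_k(E_k-1)/k\eql G-\gamma_E$, where $\PP[G\le t]=\exp(-e^{-t})$ and $\gamma_E$ is Euler's constant. The number $m_2$ does not depend on $f$, so we compute it for $f=\sin$. In that case $C_2=1$ and
\[
\EE[\tau_n]=\sum_{k\ge1}\frac1{k(k+N)}=\frac1N\sum_{k=1}^N\frac1k,\qquad a_n=-\frac{\ln(1-e^{-2/N})}N .
\]
Thus $2m_2=\gamma_E+\ln2$, and \eqref{unified} becomes $n(\tau_n-a_n)/C_2\tol G+\ln2$, which is the stated profile. For the asymptotics of $a_n$, write
\[
T_1(\eps)=2C_2\ln\frac L{2\ell_-(\eps)}+2\int_0^{L/2-\ell_-(\eps)}\Big(\frac{f(s)}{f'(s)}-\frac{C_2}{L/2-s}\Big)ds,\qquad\ell_-(\eps)^2\sim2C_2\eps .
\]
The integral is $o(\ln(1/\eps))$ by \eqref{power}, and its integrand is bounded when $f$ is $C^3$.

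If $p>2$, Theorem \ref{thB} gives $\tau_n/v_n\tol S_\alpha$ and $\EE[\tau_n]/v_n\to\EE[S_\alpha]$, hence the convergence of $\tau_n/\EE[\tau_n]$. Suppose that two exponents $p,p'$ give the same limit law. As in the proof of Proposition \ref{converse}, the cumulants show that the two spectra are proportional. By Lemma \ref{krein}, $|z|^{p'}$ is a dilation of $|z|^p$, so $p=p'$.

For the worst case, recall that $\delta_n^2$ is of order $n^{-2/p}$. We have $a_n\sim C_1/n$ for $p<2$, $a_n\sim C_2\ln(n)/n$ for $p=2$, and $a_n=O(\delta_n^2)$ for $p>2$. The last assertions now follow from item 4 of Theorem \ref{thA}.
\end{proof}

\end{document}
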